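\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restatement}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MPC}{\textsf{MPC}\xspace}
\newcommand{\PRAM}{\textsf{PRAM}\xspace}
\newcommand{\softO}{\widetilde{O}}
\DeclareMathOperator{\pair}{pair}
\DeclareMathOperator{\total}{sum}

\title{A Simple Constant-Round Massively Parallel Algorithm\\
for Huffman Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
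\maketitle

\begin{abstract}
Huffman coding asks for a prefix-free binary code under which a given text of
length $n$ is as short as possible. Seddighin and Seddighin recently showed
that, in the massively parallel computation (\MPC) model, the optimal length
can be found in $O_\epsilon(\log\log n)$ rounds with $\softO(n^\epsilon)$
memory per machine and $\softO(n)$ total memory and computation. We give a
short proof of their theorem, which also lowers the number of rounds to
$O(\epsilon^{-2})$. The sorted node weights of a Huffman tree are reached by
$O(\log n)$ steps of the classical package-merge iteration. We observe that the
number of entries below a threshold after $b$ steps can be read from $O(2^b)$
of the present entries. Hence $\Theta(\epsilon\log n)$ steps can be performed
at once.
\end{abstract}

\section{Introduction}

Huffman coding~\cite{huffman} is a basic tool of lossless compression. Each
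character of a text receives a binary codeword, no codeword may be a prefix of
another, and the encoded text should be as short as possible. Huffman's
algorithm starts from the character frequencies and keeps replacing the two
smallest weights by their sum. These merges form a binary tree that describes
an optimal code.

In the massively parallel computation (\MPC) model, the text is spread over
machines that are each too small to store it. The machines alternate between
local computation and communication, and in one round a machine sends and
receives no more than it can store. We would like few rounds, small machines,
and nearly linear total resources. The obstacle is that each merge of Huffman's
algorithm depends on the earlier ones. Following Seddighin and
Seddighin~\cite{ss-mpc}, we take the input to be a text of length $n$ and the
output to be its optimal encoded length.

\paragraph{Direct Approaches.}
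Two direct implementations are described in~\cite{ss-mpc}. The first keeps a
counter for each weight up to $\sqrt n$ and lists the few larger weights, so a
single machine with $O(\sqrt n)$ memory can run Huffman's algorithm. The second
uses $O(n^\epsilon)$ memory per machine and treats one dyadic range of weights
at a time, which takes $O(\log n)$ rounds.

\paragraph{The Approach of Seddighin and Seddighin.}
The main theorem of~\cite{ss-mpc} achieves $O_\epsilon(\log\log n)$ rounds with
$\softO(n^\epsilon)$ memory per machine and $\softO(n)$ total resources. After
a preprocessing step for small frequencies, their algorithm works on batches of
frequencies with bounded ratio. A batch is solved by a hierarchy of dynamic
programs over Kraft budgets, whose tables are combined using a convexity
property on residue classes. A second procedure, based on a proximity bound for
a knapsack problem, turns the solution back into a state of Huffman's
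algorithm. We know of no other proof of the theorem.

\paragraph{Our Approach.}
We maintain one sorted list and repeat one operation on it: add up consecutive
pairs, and merge the sums with the frequencies. This operation is local,
because a pair whose sum is at most $\theta$ lies below $\theta/2$, with at
most one exception. Locality lets us perform many repetitions at once. The
proof uses neither Kraft's inequality nor any auxiliary optimization problem.
It relies only on the optimality of Huffman's algorithm and on \MPC sorting and
prefix sums.

\section{Preliminaries}

Let $T$ be a text of length $n\ge2$ with $m$ distinct characters, and let $F$
be the sorted list of their frequencies. We write $\mu(T)$ for the optimal
encoded length. It equals the sum of the $m-1$ weights created by Huffman's
algorithm~\cite{huffman}; in particular, it is zero when $m=1$. Logarithms are
in base two. Memory is measured in words of $O(\log n)$ bits, and a character
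fits in one word.

A \emph{list} $X$ is a finite nondecreasing sequence of positive integers,
which we also regard as a multiset. Its entries are $X[1],\ldots,X[|X|]$, and
their sum is $\total(X)$. We pad every list by setting $X[k]=0$ for $k\le0$ and
$X[k]=\infty$ for $k>|X|$. For a real threshold $\theta>0$, let $N_X(\theta)$
be the number of indices $k\ge1$ with $X[k]\le\theta$. The sorted merge of two
lists, with multiplicities, is $X\uplus Y$. The list $\pair(X)$ is defined by
\[
  \pair(X)[j]=X[2j-1]+X[2j].
\]
This formula agrees with the padding for every integer $j$, and it discards the
last entry of a list of odd length.

Fix $\epsilon>0$. Decreasing $\epsilon$ only strengthens the memory bound, so
we assume $\epsilon\le1/2$. Every machine has $O(S)$ words, where
$S=\lceil n^\epsilon\log n\rceil$. Since $\log_S n=O(1/\epsilon)$, the sorting
algorithm of Goodrich~\cite{goodrich} and the prefix-sum algorithm of Goodrich,
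Sitchinava, and Zhang~\cite[Lemma~2.2]{gsz} give the following.

\begin{fact}\label{fact:primitives}
Sorting $O(n)$ records, and computing all prefix sums of $O(n)$ integers, can
be done deterministically in $O(1/\epsilon)$ rounds with
$O(\epsilon^{-1}n\log n)$ total memory and computation.
\end{fact}

Within the same bounds, we can answer a \emph{batch} of $O(n)$ queries, $O(S)$
per machine, to an integer array $A$ of length $O(n)$. A \emph{rank query} asks
how many entries are at most a given value, and a \emph{lookup} asks for
$A[k]$. For rank queries, sort the queries together with the entries, putting
entries first in ties, and count the entries before each query by prefix sums.
For lookups, do the same with records of key $i$ and weight $A[i]-A[i-1]$,
where $A[0]=0$, and add up weights instead of counting. One more sort returns
the answers to the machines that asked.

\section{Our Results and Techniques}

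We prove the following theorem, in which the hidden constants do not depend on
$\epsilon$.

\begin{theorem}\label{thm:main}
For every $0<\epsilon<1$, a deterministic \MPC algorithm computes $\mu(T)$ for
a text $T$ of length $n$ in $O(\epsilon^{-2})$ rounds, with
$O(n^\epsilon\log n)$ memory per machine and $O(\epsilon^{-2}n\log n)$ total
memory and computation.
\end{theorem}

This implies the main theorem of~\cite[Theorem~3.1]{ss-mpc}, including its
explicit form. That form has $O(\epsilon^{-3}\log\log n)$ rounds, the same
memory per machine, and $O(\epsilon^{-3}n\log^2n\log\log n)$ total resources.
We do not address the additional results of~\cite{ss-mpc} on frequency inputs
and on the \PRAM model.

Our algorithm computes the sequence
\begin{equation}\label{eq:iteration}
  X_0=\text{the empty list},\qquad X_{t+1}=\Phi(X_t),
  \qquad\text{where}\quad \Phi(X)=F\uplus\pair(X).
\end{equation}
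The analysis has two parts.

\begin{itemize}
\item \textbf{Huffman Coding as a Fixed Point.}
After $O(\log n)$ steps, $X_t$ is the list of all node weights of the Huffman
tree, and its sum is $\mu(T)+n$ (Section~\ref{sec:fixed}).

\item \textbf{Local Evaluation by Windows.}
A window of a list records how many entries lie below a threshold, together
with the nearest entries on both sides. A window of $\Phi(X)$ is determined by
a window of $F$ and a window of $X$ of about twice the radius
(Section~\ref{sec:windows}).
\end{itemize}

Take $s=2^b\approx n^{\epsilon/2}$. By the second part, we can count the
entries of $X_{t+b}$ below any one threshold by reading $O(s)$ words of $X_t$
and $F$. We can afford to do so for every integer threshold up to $n/s$. Only
$O(s\log n)$ entries are larger than $n/s$, and one wider window contains them
all. Thus a single phase advances~\eqref{eq:iteration} by $b$ steps, and
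$O(1/\epsilon)$ phases suffice (Section~\ref{sec:together}).

\paragraph{Relation to earlier work.}
Iteration~\eqref{eq:iteration} is the package-merge algorithm of Larmore and
Hirschberg~\cite{lh}; its lists are also the starting point of the recent
dynamic algorithm in~\cite{ss-dynamic}. Section~\ref{sec:fixed} is classical in
substance. It combines the ordering of Huffman's merges~\cite{vanleeuwen,gallager}
with the geometric growth of weights toward the root~\cite{katona}, and we
include a direct proof.

Two ideas come from~\cite{ss-mpc}: advancing by $\Theta(\epsilon\log n)$ scales
at a time, and describing small weights by counters while listing the large
ones. The closest precedent for our window lemma is their proximity
bound~\cite[Section~6.1]{ss-mpc}, which confines an optimal knapsack selection
to short ranges around a fractional cutoff. In the sequential setting,
Katajainen, Moffat, and Turpin~\cite{kmt} run package-merge while storing only
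a small part of each list, and Belal and Elmasry~\cite{be} evaluate individual
Huffman nodes without building the tree. Collecting a large neighborhood in
order to skip many local steps is a standard idea in distributed
computing~\cite{lw}. Our contribution is the window lemma and the observation
that it replaces both subroutines of~\cite{ss-mpc}.

\section{Huffman Coding as a Fixed Point}\label{sec:fixed}

Run Huffman's algorithm on $F$. Write down the weights in the order in which
they are removed, followed by the final weight $n$, and call this sequence $H$.
The algorithm always removes a smallest weight, and a new weight exceeds the
two just removed, so $H$ is sorted. The $j$-th merge removes $H[2j-1]$ and
$H[2j]$ and creates $\pair(H)[j]$. Each of the $2m-1$ entries of $H$ is either
a frequency or the result of a merge. Therefore
\begin{equation}\label{eq:fixed}
  H=\Phi(H)\qquad\text{and}\qquad \mu(T)=\total(H)-n.
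\end{equation}

\begin{example}\label{ex:lists}
For $F=(1,3,4,5,8)$ we have $X_1=F$ and
\[
  X_2=(1,3,4,4,5,8,9),\quad
  X_3=(1,3,4,4,5,8,8,13),\quad
  X_4=(1,3,4,4,5,8,8,13,21).
\]
The last list is $H$, and $\mu(T)=67-21=46$.
\end{example}

\begin{lemma}\label{lem:convergence}
For every $t\ge2\lceil\log n\rceil+2$, we have $X_t=H$.
\end{lemma}

\begin{proof}
Increasing the entries of a list cannot decrease any entry of its pair sums, or
of its merge with $F$. Since $X_0[k]=\infty$ for $k\ge1$ and $\Phi(H)=H$,
induction gives $X_t[k]\ge H[k]$ for all $t$ and $k$. Consequently,
\begin{equation}\label{eq:prefix}
  \text{if $X_t$ contains $H[1],\ldots,H[k]$ as a submultiset, then it begins
  with them.}
\end{equation}
Call a list \emph{exact up to $u$} if it begins with all entries of $H$ that
are at most $u$. We show that if $X_t$ is exact up to $u$, then $X_{t+2}$ is
exact up to $2u$.

Let $j=\lfloor N_H(u)/2\rfloor$. As $X_t$ begins with $H[1],\ldots,H[2j]$, the
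list $X_{t+1}$ contains $F$ together with the results of the first $j$ merges.
If $j=m-1$, this is all of $H$, so $X_{t+1}=X_{t+2}=H$. Otherwise, these
weights include everything removed by the first $j+1$ merges.
By~\eqref{eq:prefix}, $X_{t+1}$ begins with $H[1],\ldots,H[2j+2]$. Hence
$X_{t+2}$ contains $F$ together with the results of the first $j+1$ merges. Any
later merge removes two entries at positions greater than $2j+2>N_H(u)$, so its
result exceeds $2u$. Thus $X_{t+2}$ contains all entries of $H$ that are at
most $2u$, and~\eqref{eq:prefix} proves the claim.

The list $X_0$ is exact up to $1/2$, so after $2\lceil\log n\rceil+2$ steps the
list is exact up to $n$. It then begins with all of $H$, and it has no further
entries because $X_t[2m]\ge H[2m]=\infty$. By~\eqref{eq:fixed}, it never
changes again.
\end{proof}

\section{Local Evaluation by Windows}\label{sec:windows}

We now show that a small piece of $\Phi(X)$ depends on only small pieces of $X$
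and $F$.

\begin{definition}
For an integer $r\ge0$ and a threshold $\theta>0$, the \emph{window}
$W_r(X,\theta)$ consists of the count $q=N_X(\theta)$ and the $2r$ values
$X[k]$ with $q-r<k\le q+r$. In particular, $W_0(X,\theta)$ is just the count.
\end{definition}

\begin{lemma}\label{lem:window}
The window $W_r(\Phi(X),\theta)$ can be computed from $W_r(F,\theta)$ and
$W_{2r+1}(X,\theta/2)$ in $O(r+1)$ time.
\end{lemma}

\begin{proof}
We first compute $W_r(\pair(X),\theta)$. Let $q=N_X(\theta/2)$ and
$p=N_{\pair(X)}(\theta)$. If $2j\le q$, both members of the $j$-th pair are at
most $\theta/2$, so their sum is at most $\theta$. If $2j-1>q$, both exceed
$\theta/2$, so their sum exceeds $\theta$. The only other case is $2j-1=q$.
Hence
\[
  p=\begin{cases}
    (q+1)/2 & \text{if $q$ is odd and $X[q]+X[q+1]\le\theta$},\\
    \lfloor q/2\rfloor & \text{otherwise},
  \end{cases}
\]
which we can evaluate from the given window of $X$. The sums $\pair(X)[j]$ with
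$p-r<j\le p+r$ involve the values $X[k]$ with $2p-2r<k\le2p+2r$. Since
$|2p-q|\le1$, all of these lie in $W_{2r+1}(X,\theta/2)$.

It remains to merge with $F$. The two counts add up. The $r$ values just before
the cut in $F\uplus\pair(X)$ are the $r$ largest among the lower halves of
$W_r(F,\theta)$ and $W_r(\pair(X),\theta)$. The $r$ values just after it are
the $r$ smallest among their upper halves. Two linear-time merges find both.
\end{proof}

For instance, take $X=X_2$ in Example~\ref{ex:lists} and $\theta=12$. Five
entries of $X$ are at most $6$, and the pair that straddles $6$ has sum
$5+8>12$. So $p=2$, and $N_{X_3}(12)=N_F(12)+2=7$.

\begin{corollary}\label{cor:window}
Let $b\ge1$, and put $r_d=(r+1)2^d-1$. The window $W_r(\Phi^b(X),\theta)$ can
be computed from
\[
  W_{r_b}(X,\theta/2^b)\qquad\text{and}\qquad
  W_{r_d}(F,\theta/2^d)\quad(0\le d<b).
\]
The total size of these windows and the running time are both $O((r+1)2^b)$.
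\end{corollary}

\begin{proof}
We have $r_0=r$ and $r_{d+1}=2r_d+1$. For $d=b-1,\ldots,0$, apply
Lemma~\ref{lem:window} to obtain $W_{r_d}(\Phi^{b-d}(X),\theta/2^d)$. The sizes
and running times form a geometric series.
\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

Set
\[
  b=\Bigl\lceil\frac\epsilon2\log n\Bigr\rceil,\qquad
  s=2^b,\qquad
  \tau=\lceil n/s\rceil,
\]
and let $L$ be the least multiple of $b$ that is at least
$2\lceil\log n\rceil+2$. Then $s\le2n^{\epsilon/2}$, $L=O(\log n)$, and
$L/b=O(1/\epsilon)$. Algorithm~\ref{alg:main} performs $L$ steps
of~\eqref{eq:iteration} in $L/b$ phases.

\begin{algorithm}[ht]
\caption{Huffman coding by windows}\label{alg:main}
\begin{algorithmic}[1]
\State Compute the sorted frequencies $F$, and let $X$ be the empty list
\For{$L/b$ phases}\Comment{write $Y$ for $\Phi^b(X)$}
  \State Compute $N_Y(\theta)$ for $\theta=1,\ldots,\tau$ in parallel
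    \Comment{Corollary~\ref{cor:window} with $r=0$}\label{line:small}
  \State Compute $W_{Ls}(Y,\tau)$ on one machine
    \Comment{Corollary~\ref{cor:window} with $r=Ls$}\label{line:large}
  \State Assemble $Y$ from these results, and set $X\gets Y$\label{line:assemble}
\EndFor
\State \Return $\total(X)-n$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:phase}
Let $t+b\le L$. Given $F$ and $X_t$, one phase computes $X_{t+b}$ in
$O(1/\epsilon)$ rounds, with $O(S)$ memory per machine and
$O(\epsilon^{-1}n\log n)$ total memory and computation.
\end{lemma}

\begin{proof}
One application of $\Phi$ turns a list of length $\ell$ into one of length
$m+\lfloor\ell/2\rfloor$, and it increases the sum by at most $n$. So each of
$X_0,\ldots,X_L$ has fewer than $2m\le2n$ entries and has sum at most $Ln$. In
particular, the entries fit in words. Write $Y=X_{t+b}$.

\emph{Evaluating the windows.}
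By Corollary~\ref{cor:window}, Line~\ref{line:small} consists of $\tau$ tasks
of size $O(s)$, and Line~\ref{line:large} is one task of size
$O(Ls^2)=O(S)$. Their total size is $O(\tau s+S)=O(n)$. We place
$\lceil S/s\rceil$ small tasks on each machine and give the large task a
machine of its own. To fetch a window of radius $r$ from $X_t$ or $F$, a task
makes one rank query and then $2r$ lookups. Thresholds can be rounded down,
since entries are integers, and indices outside a list are answered by the
padding. All tasks therefore receive their input through a constant number of
batches. They then finish locally, in $O(n)$ total time.

\emph{Assembling the list.}
For $1\le k\le N_Y(\tau)$, the entry $Y[k]$ is an integer in
$\{1,\ldots,\tau\}$, and $N_Y(\theta)<k$ holds exactly when $\theta<Y[k]$.
Hence
\[
  Y[k]=1+\bigl|\{\theta\in\{1,\ldots,\tau\}:N_Y(\theta)\le k-1\}\bigr|.
\]
One batch of rank queries to the array of counts gives all these entries. Every
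other entry of $Y$ exceeds $\tau$, so there are at most $Ln/\tau\le Ls$ of
them. They are exactly the finite values in the upper half of
$W_{Ls}(Y,\tau)$. This completes Line~\ref{line:assemble}, and the bounds
follow from Fact~\ref{fact:primitives}.
\end{proof}

\begin{restatement}
For every $0<\epsilon<1$, a deterministic \MPC algorithm computes $\mu(T)$ for
a text $T$ of length $n$ in $O(\epsilon^{-2})$ rounds, with
$O(n^\epsilon\log n)$ memory per machine and $O(\epsilon^{-2}n\log n)$ total
memory and computation.
\end{restatement}

\begin{proof}
Run Algorithm~\ref{alg:main}. To obtain $F$, sort the text, find the lengths of
its runs of equal characters by prefix sums, and sort these lengths. By
Lemma~\ref{lem:phase}, the phases compute $X_b,X_{2b},\ldots,X_L$. By
Lemma~\ref{lem:convergence} we have $X_L=H$, so the returned value is $\mu(T)$
by~\eqref{eq:fixed}. There are $O(1/\epsilon)$ phases, each within the bounds
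of Lemma~\ref{lem:phase}. Computing $F$ and the final sum costs no more than
one phase.
\end{proof}

\section{Recovering the Codewords}

Theorem~\ref{thm:main} concerns the optimal length, but the list $H$ also gives
an optimal code. Sort $F\uplus\pair(H)$, labeling each frequency by its
character and each pair sum by its index $j$. The resulting values are those of
$H$. Make the entries at positions $2j-1$ and $2j$ the $0$-child and the
$1$-child of the entry labeled $j$. A parent is heavier than its children and
so comes after them. We thus obtain a binary tree, rooted at the last entry,
whose leaves are the characters. Its encoded length is
$\total(\pair(H))=\mu(T)$.

Siblings are adjacent in the list, so the sibling of a node's parent weighs at
least as much as the node. Weights therefore at least double every two levels,
and every codeword has $O(\log n)$ bits. Let each node store an ancestor,
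initially its parent, together with the bits on the path from that ancestor.
Pointer doubling reaches the root after $O(\log\log n)$ batches of lookups.
This yields all codewords in $O(\epsilon^{-1}\log\log n)$ further rounds, with
the same memory per machine and $\softO(n)$ total resources.

\end{document}
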